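\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Shadow Moments and Unimodular Lattices\\ in Dimensions 59 and 61}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Shi, Yang, and Sol\'e that a
unimodular lattice of dimension $59$ or $61$ has minimum norm at most $5$.
Their proof in dimension $61$ depends on computer certificates for
nineteen systems of $70$ equations in $521$ unknowns. Ours can be checked
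by hand.

Assuming minimum norm at least $6$, we evaluate a second moment of the
short shadow vectors on two lattice vectors of even norm and odd inner
product. This moment is an integer by definition. In dimension $59$ its
value has denominator $4$. In dimension $61$ its value is odd, although it
is congruent modulo $2$ to a third moment that can be made to vanish.
\end{abstract}

\noindent\textbf{Math. Sc. Cl. (2020):} 11H06, 11H50, 11F27

\section{Introduction}

Call a lattice $L\subset\R^n$ {\bf unimodular} when $L=L^*$. Such a lattice
is {\bf even} when all the norms $(x,x)$, $x\in L$, are even, and {\bf odd}
when they are not. Its {\bf minimum norm} $\mu(L)$ is the least norm of a
nonzero vector, and $M(n)$ stands for the maximum of $\mu(L)$ in rank $n$.
Lattices with $\mu(L)=M(n)$ are \emph{optimal}; they are tabulated in the
catalogue~\cite{NebeSloane}.

The bound of Rains and Sloane~\cite{RainsSloane} reads
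\[
M(n)\le 2\left\lfloor\frac n{24}\right\rfloor+2\qquad(n\ne23),
\]
and a lattice that reaches it is \emph{extremal}. In ranks $59$ and $61$
the bound is $6$. Shi, Yang, and Sol\'e~\cite[Theorem~5.1]{SYS} proved that
it is reached in neither rank. With their lattices of minimum norm $5$,
this gives
\[
M(59)=M(61)=5.
\]

Their nonexistence proof develops the method that Bachoc, Nebe, and
Venkov~\cite{BNV} used in ranks $34$ and $35$. It passes to an even
unimodular lattice of rank $64$ and uses harmonic polynomials of degree
six. Rank $59$ then splits into two cases, each ending in a congruence
modulo $8$. Rank $61$ requires nineteen integer systems of size
$70\times521$, shown to be insoluble by computer, followed by a bound on
two-distance sets.

Harada~\cite[Lemma~3.4]{Harada} has since used a relation of degree two
between the first shells of the shadow in ranks $49$, $58$, and $59$. With
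it he excludes minimum norm $6$ in rank $58$. His calculation modulo $8$ in
rank $59$ \cite[Section~3.8]{Harada} is stated for minimum norm $5$, but it
also excludes minimum norm $6$ in that rank. For rank $61$ we know of no
proof other than that of~\cite{SYS}.

Our purpose is to treat both ranks by one short argument. Suppose that
$\mu(L)\ge6$. The shadow of $L$ consists of two cosets of the even
sublattice $L_0$. In one of them, let $X$ and $U$ be the sets of vectors of
norms $(n-48)/4$ and $(n-40)/4$. For $\alpha,\beta\in L_0$ with
$(\alpha,\beta)$ odd, we compute the integer
\[
\sum_{u\in U}(u,\alpha)(u,\beta)+(120-n)\sum_{s\in X}(s,\alpha)(s,\beta)
\]
and find that its $2$-adic valuation is $n-61$. For $n=59$ this is already
absurd. For $n=61$ the integer is odd, and it stays odd when the factors
$(u,\alpha)$ and $(s,\alpha)$ are squared and the weight $59$ is changed to
$63$. But the new sum is zero for a suitable choice of $\alpha$ and
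$\beta$. The proof needs no gluing, no classification of inner products,
and no bound on $|X|$ or $|U|$. The numerical determination of the theta
series is replaced by a congruence for a single coefficient.

Several ingredients are due to others. The quadratic
relation~\eqref{eq:quadratic} is Harada's for $n=59$, and we derive it as he
does. The cubic relation~\eqref{eq:cubic} is one of the identities that
enter the linear systems of~\cite[Section~5.2]{SYS}. We prove it directly
from the theta series of one coset, a device also used in odd degree by
H\"ohn~\cite{Hoehn} in rank $26$. The general idea of drawing congruences
from moment identities is Venkov's~\cite{Venkov}. What we add is the choice
of the pair $\alpha,\beta$ and the comparison of the two moments modulo
$2$.

Section~\ref{sec:prelim} collects the background on shadows and theta
series. The second moment is computed in Section~\ref{sec:moment}, and the
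theorem is proved in Section~\ref{sec:main}. Section~\ref{sec:conclusion}
comments on other ranks. General references are~\cite{SPLAG} for lattices
and~\cite{Ebeling,Serre} for modular forms.

\section{Preliminaries}\label{sec:prelim}

In this section $L$ is a unimodular lattice of odd rank $n\ge5$. It is an
odd lattice, because even unimodular lattices have rank divisible by $8$.

\subsection{The Even Sublattice and the Shadow}

The vectors of even norm form a sublattice $L_0$ of index $2$ and
determinant $4$. The {\bf shadow} is $S=L_0^*\setminus L$, a union of two
cosets of $L_0$. For $s\in S$, the vector $2s$ belongs to $L$ and has norm
congruent to $n$ modulo $8$; see~\cite{CS,Pache}. In particular
$2s\notin L_0$, so the two cosets are negatives of each other. We fix one
of them and call it $S_1$. Then
\begin{equation}\label{eq:cosets}
L_0^*=L\sqcup S_1\sqcup(-S_1),\qquad
(s,s)\in\frac n4+2\Z,\qquad (s,s')\in\frac n4+\Z\qquad(s,s'\in S_1),
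\end{equation}
where the last assertion holds because $s'-s\in L_0$.

\begin{lemma}\label{lem:pair}
For every $w\in L_0^*$ there are $\alpha,\beta\in L_0$, both orthogonal to
$w$, such that $(\alpha,\beta)$ is odd.
\end{lemma}

\begin{proof}
The kernel $K$ of the homomorphism $L\to\frac12\Z$, $x\mapsto(x,w)$, is a
direct summand of $L$ of rank at least $n-1$. Since $L_0/2L$ is a hyperplane
of $L/2L$, the image of $K\cap L_0$ in $L/2L$ has dimension at least
$n-2>n/2$. The inner product modulo $2$ is nondegenerate on $L/2L$, so it
cannot vanish identically on a subspace of that dimension.
\end{proof}

\subsection{Harmonic Theta Series}

Let $q=e^{\pi i\tau}$, where $\tau$ lies in the upper half-plane. We use the
Jacobi functions
\[
\theta_2=2q^{1/4}(1+q^2+q^6+\cdots),\quad
\theta_3=1+2\sum_{m\ge1}q^{m^2},\quad
\theta_4=1+2\sum_{m\ge1}(-q)^{m^2},
\]
and the products
\[
\Delta_8=q\prod_{m\ge1}(1-q^{2m-1})^8(1-q^{4m})^8,\qquad
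\eta=q^{1/12}\prod_{m\ge1}(1-q^{2m}).
\]
The function $\eta$ has no zeros, and
$\eta(-1/\tau)=(\tau/i)^{1/2}\eta(\tau)$. The modular forms of weight $14$
for $\mathrm{SL}_2(\Z)$ are the multiples of $E_4^2E_6=1-24q^2+\cdots$
\cite[Chapter~VII]{Serre}.

A {\bf harmonic} polynomial is a homogeneous polynomial $P$ on $\R^n$ with
zero Laplacian. For a finite union $Y$ of lattice cosets, put
$\Theta_{Y,P}=\sum_{x\in Y}P(x)q^{(x,x)}$ and $\Theta_Y=\Theta_{Y,1}$.
If $\Lambda\subset\R^n$ is a lattice, $v\in\R^n$, and $P$ is harmonic of
degree $d$, Poisson summation gives \cite[Section~3.1]{Ebeling}
\begin{equation}\label{eq:poisson}
\Theta_{v+\Lambda,P}(-1/\tau)
=\frac{i^{-d}(\tau/i)^{n/2+d}}{\sqrt{\det\Lambda}}
\sum_{z\in\Lambda^*}e^{2\pi i(v,z)}P(z)q^{(z,z)}.
\end{equation}

For $0\le j\le\lfloor n/8\rfloor$, set
\[
f_j=\theta_3^{\,n-8j}\Delta_8^{\,j},\qquad
g_j=(-16)^{-j}\,\theta_2^{\,n-8j}\,\theta_4(q^2)^{8j}.
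\]
Their expansions begin
\begin{equation}\label{eq:leading}
f_j=q^j+\cdots,\qquad
g_j=(-1)^j2^{n-12j}q^{(n-8j)/4}\bigl(1+(n-24j)q^2+O(q^4)\bigr).
\end{equation}
The next theorem holds for all odd unimodular lattices. The first part is
in~\cite{CS}. For the second, see~\cite{BNV} and
\cite[Propositions~8 and~10, Theorem~12]{Pache}.

\begin{theorem}\label{thm:expansions}
The following expansions hold, with sums over $0\le j\le\lfloor n/8\rfloor$.
\begin{enumerate}
\item There are constants $a_j$ with $\Theta_L=\sum a_jf_j$ and
$\Theta_S=\sum a_jg_j$.
\item If $P$ is harmonic of degree $2$, there are constants $b_j$ with
\[
\Theta_{L,P}=(\theta_4^4-\theta_2^4)\sum b_jf_j,\qquad
\Theta_{S,P}=-(\theta_3^4+\theta_4^4)\sum b_jg_j.
\]
\end{enumerate}
\end{theorem}

\section{The Second Moment of the Short Shadow Vectors}\label{sec:moment}

Let $n\in\{59,61\}$, and suppose that $L$ is unimodular of rank $n$ with
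$\mu(L)\ge6$. The sums in Theorem~\ref{thm:expansions} run over
$0\le j\le7$. If $s\in S$, then $2s$ is a nonzero vector of $L$, so
$(s,s)\ge3/2>(n-56)/4$. By~\eqref{eq:leading}, this forces
\[
a_7=b_7=0.
\]
By~\eqref{eq:cosets}, the first two shells of $S_1$ that can be nonempty are
\[
X=\Bigl\{s\in S_1:(s,s)=\frac{n-48}4\Bigr\},\qquad
U=\Bigl\{u\in S_1:(u,u)=\frac{n-40}4\Bigr\}.
\]

\begin{lemma}\label{lem:a5}
We have $a_5=-4c$ for an odd integer $c$.
\end{lemma}

\begin{proof}
Put $t=\Delta_8/\theta_3^8\in q+q^2\Z[[q]]$, so that $\Z[[q]]=\Z[[t]]$.
Dividing $\sum a_jf_j=1+O(q^6)$ by $\theta_3^n$ shows that $a_5$ is the
coefficient of $t^5$ in $\theta_3^{-n}$.

Write $\theta_3=1+2y$, where $y=q+q^4+q^9+\cdots$. Modulo $4$ we have
$\theta_3^8\equiv1$ and $(1-x)^8\equiv1+2x^4+x^8$. Hence, modulo the ideal
$(4,q^6)=(4,t^6)$,
\[
t\equiv q+2q^5,\qquad q\equiv t+2t^5,\qquad y\equiv t+t^4+2t^5.
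\]
The binomial theorem gives
\[
\theta_3^{-n}\equiv1-2ny+4\binom{n+1}2y^2\pmod 8.
\]
Modulo $2$, the square $y^2$ contains only even powers of $t$. Thus
$a_5\equiv-4n\equiv4\pmod8$.
\end{proof}

For $\alpha,\beta\in L_0$, define
\begin{equation}\label{eq:I2}
I_2(\alpha,\beta)=\sum_{u\in U}(u,\alpha)(u,\beta)
+(120-n)\sum_{s\in X}(s,\alpha)(s,\beta).
\end{equation}
This is an integer, since $X$ and $U$ lie in $L_0^*$.

\begin{proposition}\label{prop:second}
With $c$ as in Lemma~\ref{lem:a5}, all $\alpha,\beta\in L_0$ satisfy
\begin{equation}\label{eq:second}
n\bigl(I_2(\alpha,\beta)+4|X|(\alpha,\beta)\bigr)
=2^{n-61}(n-40)\,c\,(\alpha,\beta).
\end{equation}
\end{proposition}

\begin{proof}
The coefficients of $q^{(n-48)/4}$ and $q^{(n-40)/4}$ in $\Theta_S$ are
$2|X|$ and $2|U|$. The first comes from $a_6g_6$ alone, and the second from
$a_6g_6+a_5g_5$. By~\eqref{eq:leading},
$2|U|=2(n-144)|X|-2^{n-60}a_5$, that is,
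\begin{equation}\label{eq:count}
|U|=2^{n-59}c+(n-144)|X|.
\end{equation}

Let $P$ be harmonic of degree $2$. Then $\Theta_{L,P}=O(q^6)$, and
$\theta_4^4-\theta_2^4$ has constant term $1$, so $b_0=\cdots=b_5=0$. As
$b_7=0$ too, $\Theta_{S,P}$ is a multiple of $(\theta_3^4+\theta_4^4)g_6$.
Since $\theta_3^4+\theta_4^4=2(1+24q^2+\cdots)$, it is a multiple of
$q^{(n-48)/4}(1+(n-120)q^2+\cdots)$. Also $\Theta_{S,P}=2\Theta_{S_1,P}$,
and therefore
\begin{equation}\label{eq:quadratic}
\sum_{u\in U}P(u)+(120-n)\sum_{s\in X}P(s)=0.
\end{equation}
Take $P(x)=n(x,\alpha)(x,\beta)-(\alpha,\beta)(x,x)$ to obtain
\[
nI_2(\alpha,\beta)
=\frac{(\alpha,\beta)}4\bigl((n-40)|U|+(120-n)(n-48)|X|\bigr).
\]
Now substitute~\eqref{eq:count} and use
$(n-40)(n-144)+(120-n)(n-48)=-16n$.
\end{proof}

\begin{remark}
The theta series in~\cite{SYS} correspond to $c=11151$ for $n=59$ and
$c=16287$ for $n=61$. With these values, $I_2(\alpha,\beta)$ equals
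$(\frac{3591}4-4|X|)(\alpha,\beta)$ and $(5607-4|X|)(\alpha,\beta)$,
respectively. We use only the parity of $c$.
\end{remark}

\section{Minimum Norms in Dimensions 59 and 61}\label{sec:main}

\begin{theorem}\label{thm:main}
If $L$ is a positive-definite integral unimodular lattice whose rank is
$59$ or $61$, then $\mu(L)\le5$.
\end{theorem}

We argue by contradiction in each rank. Norms in $L$ are integers, so we
assume that $\mu(L)\ge6$ and keep the notation of Section~\ref{sec:moment}.

\subsection{Nonexistence in dimension 59}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $n=59$]
Lemma~\ref{lem:pair}, with $w=0$, provides $\alpha,\beta\in L_0$ with
$(\alpha,\beta)$ odd. The left side of~\eqref{eq:second} is an integer. The
right side is $19c(\alpha,\beta)/4$, which has an odd numerator. This is a
contradiction.
\end{proof}

\subsection{Nonexistence in dimension 61}

Here the vectors of $X$ and $U$ have norms $13/4$ and $21/4$. Put
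\[
w=\sum_{u\in U}u+39\sum_{s\in X}s\in L_0^*,
\]
and, for $\alpha,\beta\in L_0$, define the integer
\begin{equation}\label{eq:I3}
I_3(\alpha,\beta)=\sum_{u\in U}(u,\alpha)^2(u,\beta)
+63\sum_{s\in X}(s,\alpha)^2(s,\beta).
\end{equation}

\begin{lemma}[Vanishing of the third moment]\label{lem:third}
If $\alpha,\beta\in L_0$ are orthogonal to $w$, then $I_3(\alpha,\beta)=0$.
\end{lemma}

\begin{proof}
Let $P$ be harmonic of degree $3$, and put $F=\Theta_{S_1,P}$.
Apply~\eqref{eq:poisson} with $\Lambda=L_0$ and $v\in S_1$. For $z\in L$ we
have $e^{2\pi i(v,z)}=\pm1$, so the terms $z$ and $-z$ cancel because $P$ is
odd. By~\eqref{eq:cosets}, the factor $e^{2\pi i(v,z)}$ equals $i$ on $S_1$
and $-i$ on $-S_1$. Each of these two cosets thus contributes $iF(\tau)$ to
the sum, and
\[
F(-1/\tau)=\frac{i^{-3}}2(\tau/i)^{67/2}\cdot2iF(\tau)
=-(\tau/i)^{67/2}F(\tau).
\]
The quotient $G=F/\eta^{39}$ is holomorphic on the upper half-plane and
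satisfies
\[
G(-1/\tau)=-(\tau/i)^{14}G(\tau)=\tau^{14}G(\tau).
\]
It is a power series in $q^2$, because the norms in $S_1$ lie in
$13/4+2\Z_{\ge0}$ and $\eta^{39}=q^{13/4}(1-39q^2+\cdots)$. Hence $G$ is a
modular form of weight $14$ for $\mathrm{SL}_2(\Z)$, and $F$ is a multiple
of $\eta^{39}E_4^2E_6=q^{13/4}(1-63q^2+\cdots)$. It follows that
\begin{equation}\label{eq:cubic}
\sum_{u\in U}P(u)+63\sum_{s\in X}P(s)=0.
\end{equation}

Set $\gamma=(\alpha,\alpha)\beta+2(\alpha,\beta)\alpha$. On $\R^{61}$, the
Laplacians of $(x,\alpha)^2(x,\beta)$ and $(x,x)(x,\gamma)$ are
$2(x,\gamma)$ and $126(x,\gamma)$. We may therefore take
\[
P(x)=(x,\alpha)^2(x,\beta)-\frac1{63}(x,x)(x,\gamma)
\]
in~\eqref{eq:cubic}. This gives
\[
I_3(\alpha,\beta)=\frac1{12}\sum_{u\in U}(u,\gamma)
+\frac{13}4\sum_{s\in X}(s,\gamma)=\frac{(w,\gamma)}{12}=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $n=61$]
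By Lemma~\ref{lem:pair}, choose $\alpha,\beta\in L_0$ orthogonal to $w$ with
$(\alpha,\beta)$ odd. The right side of~\eqref{eq:second} is the odd integer
$21c(\alpha,\beta)$, so $I_2(\alpha,\beta)$ is odd. On the other hand,
$m^2\equiv m\pmod2$ for every integer $m$, and the weights $59$
in~\eqref{eq:I2} and $63$ in~\eqref{eq:I3} are both odd. By
Lemma~\ref{lem:third},
\[
I_2(\alpha,\beta)\equiv I_3(\alpha,\beta)=0\pmod2.
\]
This contradiction proves the theorem.
\end{proof}

Theorem~\ref{thm:main} has been proved without any result of~\cite{SYS}.
Their examples are needed only for the lower bounds in the following
consequence.

\begin{corollary}[Shi--Yang--Sol\'e]
We have $M(59)=M(61)=5$.
\end{corollary}

\begin{proof}
Lattices of minimum norm $5$ in both ranks are listed
in~\cite[Table~1]{SYS}, and Theorem~\ref{thm:main} rules out any larger
value.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

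In ranks $59$ and $61$, the obstruction to minimum norm $6$ lies in two
shells of the shadow and in moments of degree at most three. Its arithmetic
source is the congruence $a_5\equiv4\pmod8$. In rank $37=61-24$ the
coefficient that plays this role is $a_3=-1184$, which is divisible by $8$,
and Kubischta~\cite{Kubischta} has found an extremal lattice in that rank.
Our argument does not decide ranks $62$ and $63$, where the existence of
lattices of minimum norm $6$ is, to our knowledge, still open.

\end{document}
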